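\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the boundary growth of the K\"ahler-Einstein\\ and Bergman distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\maketitle

\begin{abstract}
We show that on every bounded pseudoconvex domain with Lipschitz boundary, the K\"ahler-Einstein distance from a base point is comparable near the boundary to $|\log\delta|$, where $\delta$ is the Euclidean distance to the boundary. The same upper bound holds for the Bergman distance. No convexity, finite type or curvature hypothesis is needed. For B-regular domains of class $C^{1,\alpha}$ we find the best constant in the upper bound; when $\alpha=1$ it is the constant of the ball. For arbitrary bounded pseudoconvex domains we prove a uniform bound with exponent $3/2$, and show that this exponent is optimal.
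\end{abstract}

\section{Introduction}

We are concerned with how fast the two canonical K\"ahler distances of a pseudoconvex domain grow towards the boundary. Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain, and let $\delta(z)$ be the Euclidean distance from $z$ to $\partial\Omega$. The Bergman metric has the potential $\phi=\log K_\Omega(z,z)$, where $K_\Omega$ is the Bergman kernel. The complete K\"ahler-Einstein metric of Cheng-Yau \cite{CY} and Mok-Yau \cite{MY} has a potential solving $\det(\phi_{j\bar k})=e^{\phi}$. We treat the two together: $\phi=\phi_\Omega$ denotes either potential, $\omega=\ddbar\phi$, the length of a vector is given by $|v|_\omega^2=\sum\phi_{j\bar k}v_j\bar v_k$, and $d$ is the resulting distance. On the unit ball both choices give
\[
d(0,z)=\sqrt{n+1}\,\artanh|z|=\tfrac12\sqrt{n+1}\,|\log\delta(z)|+O(1).
\]
The problem is to decide how much of this behaviour persists on a general domain. We fix a base point $z_0\in\Omega$.

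In the classical cases the answer follows from the work of Diederich \cite{Di}, Graham \cite{Gr}, Cheng-Yau \cite{CY} and Frankel \cite{Fr}:

\begin{thm}\label{classical}
If $\Omega$ is convex, or smooth and strongly pseudoconvex, then both metrics are uniformly equivalent to the Kobayashi metric, and $d(z_0,z)$ is comparable to $|\log\delta(z)|$ near $\partial\Omega$. In the strongly pseudoconvex case the ratio tends to $\frac12\sqrt{n+1}$.
\end{thm}

Comparisons with the Kobayashi metric are also known for the Bergman metric of finite type domains in $\C^2$ \cite{Ca89}, and under squeezing or curvature hypotheses \cite{Ye}, \cite{WY}. Since the Kobayashi length of $v$ is at most $|v|/\delta$, domination by the Kobayashi metric gives an upper bound on the distance by integration. This method cannot work in general: Diederich and Forn\ae ss \cite{DF} found a smooth pseudoconvex domain in $\C^3$ whose Bergman metric is not dominated by any multiple of the Kobayashi metric. The standard pointwise estimates valid on all domains (Lemma \ref{crude}) integrate only to a negative power of $\delta$, and we are not aware of an earlier logarithmic upper bound for either distance on general smooth pseudoconvex domains. Lower bounds have been studied much more. For the Bergman distance on $C^2$ domains, Diederich-Ohsawa \cite{DO} obtained the order $\log|\log\delta|$, and B\l ocki \cite{Bl} improved it to $|\log\delta|/\log|\log\delta|$.

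Our main result gives the logarithmic upper bound on all Lipschitz domains, in a two point form.

\begin{thm}\label{Lipschitzthm}(\cf section \ref{Lipschitzsection})
Let $\Omega$ be a bounded pseudoconvex domain with Lipschitz boundary. There is a constant $C$ such that both distances satisfy, for all $z,w\in\Omega$,
\begin{equation}\label{twopoint}
d(z,w)^2\leq C\log\Big(2+\frac{1}{\delta}\Big)\log\Big(2+\frac{|z-w|}{\delta}\Big),\qquad \delta=\min(\delta(z),\delta(w)).
\end{equation}
In particular $d(z_0,z)\leq C(1+|\log\delta(z)|)$.
\end{thm}

For the K\"ahler-Einstein metric a matching lower bound is a short consequence of known results, so the order of growth is completely determined.

\begin{cor}\label{twosided}(\cf section \ref{lowersection})
On every bounded pseudoconvex domain with Lipschitz boundary, the K\"ahler-Einstein distance satisfies
\[
C^{-1}|\log\delta(z)|-C\leq d(z_0,z)\leq C|\log\delta(z)|+C.
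\]
\end{cor}

Next we look for the best constant. Following Sibony \cite{Si}, $\Omega$ is called B-regular if every continuous function on $\partial\Omega$ has a continuous extension to $\overline\Omega$ which is plurisubharmonic on $\Omega$. This class contains the strictly convex domains and all smooth pseudoconvex domains of finite type \cite{Ca84}, \cite{Si}.

\begin{thm}\label{sharpthm}(\cf section \ref{sharpsection})
Let $\Omega$ be a bounded B-regular domain with $C^1$ boundary. As $\delta(z)\to0$, both distances satisfy
\begin{equation}\label{geometricmean}
d(z_0,z)^2\leq\tfrac14\,\phi(z)\,|\log\delta(z)|+o(|\log\delta(z)|^2).
\end{equation}
If the boundary is $C^{1,\alpha}$ with $0<\alpha\leq1$, then
\begin{equation}\label{sharpconstant}
\limsup_{z\to\partial\Omega}\frac{d(z_0,z)}{|\log\delta(z)|}\leq\frac12\sqrt{2+\frac{2(n-1)}{1+\alpha}}.
\end{equation}
For each $n$ and $\alpha$ there is such a domain on which equality holds in (\ref{sharpconstant}) for both metrics.
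\end{thm}

In particular, on a smooth pseudoconvex domain of finite type neither distance grows faster, to leading order, than on the ball.

\begin{rmk}
We do not know whether B-regularity can be dropped from Theorem \ref{sharpthm}, nor whether (\ref{twopoint}) is optimal when $|z-w|$ is comparable to $\delta$. We prove no new lower bound for the Bergman distance on general domains.
\end{rmk}

Without boundary regularity, the natural reference is the quasihyperbolic distance $k(z,w)=\inf_\gamma\int_\gamma|dx|/\delta(x)$, the infimum being over paths from $z$ to $w$. Here the exponent changes.

\begin{thm}\label{generalthm}(\cf section \ref{generalsection})
On every bounded pseudoconvex domain, both distances satisfy
\[
d(z,w)\leq C(n)\Big(1+k(z,w)+\log\frac{\diam\Omega}{\delta(z)}\Big)^{3/2}.
\]
For $n\geq2$ this fails, for each of the two metrics, if $3/2$ is replaced by a smaller exponent.
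\end{thm}

The proofs estimate distances through the oscillation of $\phi$. For this step we use the Chern-Levine and Morrey type argument of Y. Li \cite[Theorem 4.1]{Li}, who showed on compact K\"ahler manifolds that a H\"older bound on the potential gives a H\"older bound on the distance; see \cite{GGZ}, \cite{GSS} for later developments. On a ball of radius comparable to $\delta$, the a priori bound on the oscillation is only $O(|\log\delta|)$. Crossing $|\log\delta|$ such balls then produces the exponent $3/2$. To remove this loss we show that near a Lipschitz boundary $\phi$ is monotone, up to a bounded error, in a cone of directions. The oscillations on successive balls then telescope, and on each single ball they decay at a H\"older rate.

\section{Estimates on arbitrary domains}\label{generalsection}

\subsection{Basic properties of the potentials}

We use two standard properties of $\phi$. For a biholomorphism $F:\Omega\to\Omega'$,
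\begin{equation}\label{invariance}
\phi_\Omega=\phi_{\Omega'}\circ F+\log|\det F'|^2.
\end{equation}
For bounded pseudoconvex open sets $\Omega'\subset\Omega$,
\begin{equation}\label{inclusion}
\phi_\Omega\leq\phi_{\Omega'}\quad\text{on }\Omega'.
\end{equation}
On a disconnected set the potential is defined on each component. For the Bergman kernel both properties follow from $K_\Omega(z,z)=\sup\{|f(z)|^2: f\text{ holomorphic},\ \norm{f}_{L^2}=1\}$. For the K\"ahler-Einstein metric they follow from the Schwarz lemma for volume forms \cite{MY}.

Rescaling $\Omega$ preserves $d$ and changes $\phi$ by a constant, so \emph{we assume $\diam\Omega=1$ in all proofs}. We write $\omega_0=\ddbar|z|^2$ and
\[
\ell(z)=1+\log\frac1{\delta(z)}\geq1.
\]
Balls $B(z,r)$ and gradients $\nabla$ are Euclidean, and $f_B$ is the Lebesgue average of $f$ over $B$. In this section all constants depend only on $n$.

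\begin{lem}\label{crude}
We have $-C\leq\phi\leq C\ell$ and $\omega\leq C\delta^{-2n-2}\omega_0$. In the K\"ahler-Einstein case, also $\omega\geq C^{-1}\omega_0$.
\end{lem}

\begin{proof}
The bounds on $\phi(z)$ come from (\ref{invariance}), (\ref{inclusion}) and $B(z,\delta(z))\subset\Omega\subset B(z,1)$. In fact $e^{\phi}\leq C\delta^{-2n}$.

In the K\"ahler-Einstein case, Yau's Schwarz lemma \cite{Ya} bounds the gradient of every holomorphic map from $(\Omega,\omega)$ to the unit disc. Applied to linear functions it gives $\omega\geq C^{-1}\omega_0$. As the determinant is $e^\phi$, the largest eigenvalue is at most $C\delta^{-2n}$.

In the Bergman case,
\[
|v|_\omega^2=K_\Omega(z,z)^{-1}\sup\{|\partial_vf(z)|^2: f\text{ holomorphic},\ f(z)=0,\ \norm{f}_{L^2}=1\}.
\]
Since $|f|^2\leq e^\phi$, the Cauchy estimate gives
\begin{equation}\label{Cauchy}
|v|^2_\omega\leq r^{-2}|v|^2\exp\Big(\osc_{B(z,r)}\phi\Big),\qquad r<\delta(z),
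\end{equation}
where $\osc=\sup-\inf$. Take $r=\delta(z)/2$.
\end{proof}

\subsection{From oscillation to distance}

Let $\rho$ be any function on $\Omega$ which is $1$-Lipschitz for $d$. A bound on $|\rho(z)-\rho(w)|$ for all such $\rho$ is a bound on $d(z,w)$. The first part of the next proposition is the local estimate in the proof of \cite[Theorem 4.1]{Li}. The second is a logarithmic endpoint inequality of Brezis-Gallou\"et type \cite{BG}.

\begin{prop}\label{local}
Let $B=B(z,r)$ with $B(z,2r)\Subset\Omega$, and put $M=\osc_{B(z,2r)}\phi$. Then
\begin{equation}\label{energy}
(|\nabla\rho|^2)_B\leq CMr^{-2},\qquad (|\rho-\rho_B|)_B\leq C\sqrt M.
\end{equation}
If also $\omega\leq\Lambda r^{-2}\omega_0$ on $B$, with $\Lambda\geq1$, then
\begin{equation}\label{endpoint}
|\rho(z)-\rho_B|\leq1+C\sqrt{M\log\Lambda}.
\end{equation}
\end{prop}

\begin{proof}
Almost everywhere $|\nabla\rho|^2$ is at most the largest eigenvalue of $(\phi_{j\bar k})$, hence at most $\sum\phi_{j\bar j}$. Take a cutoff $\chi\geq 0$ equal to $1$ on $B$ and supported in $B(z,2r)$, with $|\nabla^2\chi|\leq Cr^{-2}$. Then
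\[
\int_B\sum\phi_{j\bar j}\leq\int\Big(\phi-\inf_{B(z,2r)}\phi\Big)\sum\chi_{j\bar j}\leq CMr^{2n-2}.
\]
This and the Poincar\'e inequality give (\ref{energy}).

For (\ref{endpoint}), fix a unit vector $v$ and put $g(\zeta)=\partial_\zeta\partial_{\bar\zeta}\,\phi(z+\zeta v)$. The same cutoff argument in one variable gives $\int_{|\zeta|<r}g\leq CM$. The segment $\{z+se^{i\theta}v:0\leq s\leq r\Lambda^{-1/2}\}$ has $\omega$-length at most $1$. By Cauchy-Schwarz, the remaining parts of these radii satisfy
\[
\frac1{2\pi}\int_0^{2\pi}\Big(\int_{r\Lambda^{-1/2}}^r\sqrt{g(se^{i\theta})}\,ds\Big)^2d\theta\leq\frac{\log\Lambda}{4\pi}\int_{|\zeta|<r}g\leq CM\log\Lambda.
\]
So for each $s<r$, the average over $\theta$ of $|\rho(z+se^{i\theta}v)-\rho(z)|$ is at most $1+C\sqrt{M\log\Lambda}$. Now average over $v$ and $s$.
\end{proof}

Define $\bar\rho(z)=\rho_{B(z,\delta(z)/4)}$. By Lemma \ref{crude}, for every $r\leq\delta(z)/4$ the proposition applies with
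\begin{equation}\label{apriori}
M\leq C\ell(z),\qquad\log\Lambda\leq C\ell(z).
\end{equation}

\begin{cor}\label{neighbours}
We have $|\rho(z)-\bar\rho(z)|\leq C\ell(z)$. If $|z-w|\leq\delta(z)/8$, then $|\bar\rho(z)-\bar\rho(w)|\leq C\sqrt{\ell(z)}$.
\end{cor}

\begin{proof}
The first claim is (\ref{endpoint}). For the second, the two balls defining $\bar\rho(z)$ and $\bar\rho(w)$ have comparable radii, and both contain $B(w,\delta(z)/8)$. By (\ref{energy}), each average is within $C\sqrt{\ell(z)}$ of the average over this smaller ball.
\end{proof}

\subsection{The proof of Theorem \ref{generalthm}}

Put $k=k(z,w)$, and join $z$ to $w$ by a path of quasihyperbolic length at most $k+1$. The function $\ell$ is $1$-Lipschitz for the quasihyperbolic distance, so $\ell\leq\ell_*:=\ell(z)+k+1$ along the path. Cut the path into at most $C(k+1)$ arcs of quasihyperbolic length at most $1/10$. The endpoints $x,x'$ of each arc satisfy $|x-x'|\leq(e^{1/10}-1)\delta(x)<\delta(x)/8$. Corollary \ref{neighbours} now gives
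\[
|\rho(z)-\rho(w)|\leq C\ell_*+C(k+1)\sqrt{\ell_*}\leq C\ell_*^{3/2},
\]
which is the asserted inequality. Its optimality is shown by the second example below.

\begin{eg}\label{egg}
For $\lambda>0$ consider the pseudoconvex domain
\[
E_\lambda=\{(\zeta,\xi)\in\C\times\C^{n-1}:|\zeta|^2+|\xi|^{2/\lambda}<1\},\qquad m=2+(n-1)\lambda.
\]
If $A$ is an automorphism of the disc and $U$ is unitary, then $(\zeta,\xi)\mapsto(A(\zeta),A'(\zeta)^{\lambda/2}U\xi)$ is an automorphism of $E_\lambda$. Its Jacobian determinant has squared modulus $|A'|^m$. Hence (\ref{invariance}) gives, for either potential,
\[
\phi(\zeta,\xi)=-m\log(1-|\zeta|^2)+G\big(\log|\xi|^2-\lambda\log(1-|\zeta|^2)\big),
\]
where $G(\log|\xi|^2)=\phi(0,\xi)$. Since $\phi(0,\cdot)$ is radial and plurisubharmonic, $G$ is convex and increasing. The argument of $G$ is plurisubharmonic, so the second term is plurisubharmonic. Therefore $\omega\geq-m\ddbar\log(1-|\zeta|^2)$, with equality after restriction to the disc $\xi=0$. It follows that
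\begin{equation}\label{eggdistance}
d\big((x_1,0),(x_2,0)\big)=\sqrt m\,(\artanh x_2-\artanh x_1),\qquad0\leq x_1\leq x_2<1.
\end{equation}
\end{eg}

\begin{eg}
Let $n\geq2$, $\lambda\geq1$, and
\[
\Omega_\lambda=\Big\{(\zeta,\xi):|\zeta|<1,\ |\xi|^2<\Big(\frac{1-|\zeta|^2}{|1-\zeta^2|}\Big)^\lambda\Big\}.
\]
This domain has diameter at most $3$, and $(\zeta,\xi)\mapsto(\zeta,(1-\zeta^2)^{\lambda/2}\xi)$ maps it biholomorphically onto $E_\lambda$. Put $x_j=1-e^{-j\lambda}$, $z=(x_1,0)$ and $w=(x_2,0)$. By (\ref{eggdistance}), $d(z,w)\geq\frac12\lambda^{3/2}$.

Suppose $x_1\leq x\leq x_2$ and $|\zeta-x|<(1-x)/2$. Then $|\mathrm{Im}\,\zeta|\leq1-|\zeta|^2$, so
\[
|1-\zeta^2|^2=(1-|\zeta|^2)^2+4(\mathrm{Im}\,\zeta)^2\leq5(1-|\zeta|^2)^2.
\]
The fibre of $\Omega_\lambda$ over $\zeta$ thus has radius at least $5^{-\lambda/4}\geq e^{-\lambda}\geq1-x$. Hence $\delta(x,0)\geq(1-x)/2$, which gives $k(z,w)\leq2\lambda$ and $\log(1/\delta(z))\leq\lambda+1$. Letting $\lambda\to\infty$ shows that the exponent $3/2$ cannot be lowered.
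\end{eg}

\section{Monotonicity of the potential near the boundary}

From now on constants may depend on $\Omega$.

\subsection{Localisation}

For the Bergman kernel, part (a) of the following lemma is classical \cite{DFH}. We recall its proof because part (b) is a modification of it.

\begin{lem}\label{localisation}
Let $p\in\partial\Omega$, $0<r\leq 1$ and $\Omega'=\Omega\cap B(p,r)$. Put $u=\phi_{\Omega'}-\phi_\Omega\geq0$.
\begin{enumerate}
\item[(a)] The function $u$ is bounded on $\Omega\cap B(p,r/4)$.
\item[(b)] If $\Omega$ is B-regular with Lipschitz boundary, then $u(z)\to0$ as $z\to p$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (b), let $h\in C(\overline\Omega)$ be plurisubharmonic with boundary values $-|x-p|^2$, and put $\mu=h+|x-p|^2$. Then $\ddbar\mu\geq\omega_0$ and $\mu=0$ on $\partial\Omega$, so $\mu<0$ in $\Omega$. In particular $h\leq-|x-p|^2$ and $h(p)=0$.

\emph{The K\"ahler-Einstein case.} Write $\Delta=\Tr_\omega\ddbar$. By the Monge-Amp\`ere equations and the arithmetic-geometric mean inequality,
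\begin{equation}\label{subsolution}
\Delta u\geq n(e^{u/n}-1)\geq u\quad\text{on }\Omega'.
\end{equation}
A complete manifold with Ricci curvature bounded below has a smooth proper function $b\geq1$ with bounded gradient and Laplacian \cite[Ch.~I, Theorem 4.2]{SY}. Fix one on $(\Omega,\omega)$.

For small $s>0$ put $\chi=1-|x-p|^2/r^2-sb$. The set $\{\chi\geq0\}$ is compact in $\Omega'$. Since $\omega\geq C^{-1}\omega_0$, the quantities $|\partial\chi|_\omega$ and $|\Delta\chi|$ are bounded independently of $s$. At a maximum point of $u+2n\log\chi$ on $\{\chi>0\}$, (\ref{subsolution}) gives
\[
0\geq n(e^{u/n}-1)-C\chi^{-2}.
\]
So $\chi^2e^{u/n}\leq C$ at this point, and hence on all of $\{\chi>0\}$. Letting $s\to0$ we get $u\leq C_1$ on $\Omega\cap\overline{B(p,r/2)}$, for some $C_1>0$. This proves (a).

For (b), put $A=4C_1/r^2$ and consider $f=u+Ah-sb$ on $\Omega\cap\overline{B(p,r/2)}$. It tends to $-\infty$ at $\partial\Omega$, and it is negative where $|x-p|=r/2$. If it is positive somewhere, it has an interior maximum point $x$. Up to an additive constant, the smooth function $(sb-u)/A$ then touches the plurisubharmonic function $h$ from above at $x$, so its complex Hessian at $x$ is nonnegative. By (\ref{subsolution}),
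\[
f(x)\leq u(x)\leq\Delta u(x)\leq s\Delta b(x)\leq Cs.
\]
Letting $s\to0$ gives $u\leq-Ah$, and the right side tends to zero at $p$.

\emph{The Bergman case.} Let $z\in\Omega\cap B(p,r/4)$, and put $f_z=K_{\Omega'}(\cdot,z)/K_{\Omega'}(z,z)^{1/2}$. Fix a cutoff $0\leq\chi\leq1$ equal to $1$ on $B(p,r/2)$ and compactly supported in $B(p,r)$. We use H\"ormander's theorem \cite{Ho}: if $\ddbar\psi\geq c\,\omega_0$ on a pseudoconvex domain, with $c$ a positive continuous function, then for a closed $(0,1)$-form $\beta$ one can solve $\bar\partial v=\beta$ with $\int|v|^2e^{-\psi}\leq C\int c^{-1}|\beta|^2e^{-\psi}$, provided the right side is finite. Take
\[
\beta=f_z\bar\partial\chi,\qquad\psi=2n\log|x-z|+|x-p|^2+\tau.
\]
For (a) we choose $\tau=0$ and $c=1$. For (b) we choose $\tau=e^{A\mu}$ and $c=1+Ae^{A\mu}$, with $A$ large. Uniformly in $z$ and $A$, the weight $\psi$ is bounded above on $\Omega$ and bounded below on $\supp\beta$. Hence
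\[
\norm{v}_{L^2(\Omega)}^2\leq C\int_{\Omega\cap\supp\chi}c^{-1}|f_z|^2.
\]
The singularity of $\psi$ forces $v(z)=0$. So $\chi f_z-v$ is holomorphic on $\Omega$, takes the value $f_z(z)$ at $z$, and has norm at most $1+\norm{v}_{L^2}$. Thus $u(z)\leq2\log(1+\norm{v}_{L^2})$, which proves (a).

In case (b), the set $S_A=\{\mu\leq-1/A\}\cap\supp\chi$ is compact in $\Omega'$, and
\[
\norm{v}_{L^2}^2\leq\frac CA+C\int_{S_A}|f_z|^2.
\]
Since the boundary is Lipschitz, all $z$ close to $p$ lie in one component of $\Omega'$, and $f_z$ vanishes on the others. This component is hyperconvex, with exhaustion $\max(\mu,|x-p|^2-r^2)$. On a bounded hyperconvex domain the normalised kernels $f_z$ tend weakly to zero in $L^2$ as $z$ tends to the boundary \cite{BP}, \cite{He}. They therefore tend to zero uniformly on $S_A$. Let $z\to p$ and then $A\to\infty$.
\end{proof}

\subsection{Monotonicity in a cone}

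For a unit vector $\nu$ and $0<\sigma<1$, let $\Gamma(\nu,\sigma)=\{v\in\C^n:\mathrm{Re}\langle v,\nu\rangle\geq\sigma|v|\}$.

\begin{prop}\label{cone}
Suppose $\partial\Omega$ is Lipschitz, and let $p\in\partial\Omega$. There are a cone $\Gamma=\Gamma(\nu,\sigma)$ and constants $0<r_0\leq 1$, $\eta>0$ such that
\begin{equation}\label{monotone}
z+v\in\Omega\quad\text{and}\quad\phi(z+v)\leq\phi(z)+\eta
\end{equation}
whenever $z\in\Omega\cap B(p,r_0)$, $v\in\Gamma$ and $|v|\leq r_0$. If $\Omega$ is B-regular with $C^1$ boundary, then $\sigma$ and $\eta$ can be prescribed arbitrarily small, at the cost of shrinking $r_0$.
\end{prop}

\begin{proof}
In some ball $B(p,2r)$, the domain is the region above a Lipschitz graph in a direction $\nu$. So there is a cone $\Gamma(\nu,\sigma)$ such that $\Omega'=\Omega\cap B(p,r)$ satisfies $\Omega'+v\subset\Omega$ for all $v\in\Gamma$ with $|v|<r$. By (\ref{inclusion}) and (\ref{invariance}),
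\[
\phi_\Omega(z+v)\leq\phi_{\Omega'+v}(z+v)=\phi_{\Omega'}(z),
\]
and Lemma \ref{localisation}(a) gives (\ref{monotone}).

In the $C^1$ case take $\nu$ to be the inner normal at $p$. For small $r$ the Lipschitz constant of the graph, and hence $\sigma$, is as small as we like. With $r$ fixed, Lemma \ref{localisation}(b) makes $\eta$ small once $r_0$ is small.
\end{proof}

Combined with subharmonicity, this yields H\"older decay of the oscillation, down to the scale where the oscillation is bounded.

\begin{lem}\label{Holder}
In the setting of Proposition \ref{cone}, there is $q=q(n,\sigma)\in(0,1)$ such that for $z\in\Omega\cap B(p,r_0/2)$ and every integer $j\geq0$,
\[
\osc_{B(z,8^{-j}\delta(z)/2)}\phi\leq\eta+Cq^j\ell(z).
\]
\end{lem}

\begin{proof}
Let $8r\leq\delta(z)/2$. Choose points $x_+$ and $x_-$ where $\phi$ attains its maximum and minimum on $\overline{B(z,r)}$. The ball $B(x_+,7r)$ lies in $B(z,8r)$. It contains $(x_-+\Gamma)\cap B(x_-,5r)$, which occupies a fixed fraction $1-q$ of its volume. On this subset $\phi\leq\phi(x_-)+\eta$, by (\ref{monotone}). The mean value inequality gives
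\[
\phi(x_+)\leq(1-q)(\phi(x_-)+\eta)+q\sup_{B(z,8r)}\phi.
\]
Subtracting $\phi(x_-)$, we get $\osc_{B(z,r)}\phi\leq(1-q)\eta+q\osc_{B(z,8r)}\phi$. Iterate, starting from (\ref{apriori}).
\end{proof}

\begin{rmk}
Taking the first $j$ with $q^j\ell(z)\leq1$ and using (\ref{Cauchy}), we obtain a pointwise estimate as a by-product. On a Lipschitz pseudoconvex domain the Bergman metric satisfies $|v|_\omega\leq C|v|\,\ell^N/\delta$, for some $N$ depending on $\Omega$. Integrating this would not give Theorem \ref{Lipschitzthm}.
\end{rmk}

\section{Lipschitz domains}\label{Lipschitzsection}

Throughout this section $\partial\Omega$ is Lipschitz. We cover it by finitely many of the balls $B(p,r_0/4)$ given by Proposition \ref{cone}, each with its own $\nu$, $\Gamma$ and $\eta$. The part of $\Omega$ outside these balls is compact.

\subsection{The estimate at the scale $\delta$}

\begin{prop}\label{Whitney}
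If $|z-w|\leq\delta(z)/8$, then $d(z,w)\leq C\sqrt{\ell(z)}$.
\end{prop}

\begin{proof}
By Corollary \ref{neighbours} it suffices to show $|\rho(z)-\bar\rho(z)|\leq C\sqrt{\ell(z)}$ for all $z\in\Omega$. On compact sets this follows from the same corollary, so assume $z\in B(p,r_0/2)$.

Put $B_j=B(z,8^{-j}\delta(z)/4)$, and let $J\geq0$ be the first integer with $q^J\ell(z)\leq1$. Then $J\leq C(1+\log\ell(z))$. By (\ref{energy}) and Lemma \ref{Holder},
\[
|\rho_{B_0}-\rho_{B_J}|\leq C\sum_{j<J}\sqrt{\eta+Cq^j\ell(z)}\leq CJ+C\sqrt{\ell(z)}\leq C\sqrt{\ell(z)}.
\]
On $B_J$ we apply (\ref{endpoint}) with $M\leq C$ and $\log\Lambda\leq C\ell(z)$. This gives $|\rho(z)-\rho_{B_J}|\leq C\sqrt{\ell(z)}$.
\end{proof}

\subsection{The proof of Theorem \ref{Lipschitzthm}}

Work in one of the boundary balls. Choose $c>0$ with $B(\nu/2,4c)\subset\Gamma$, so that $c\leq1/8$. For $z\in\Omega\cap B(p,r_0/2)$ write $z_t=z+t\nu$. By (\ref{monotone}),
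\begin{equation}\label{depth}
\delta(z_t)\geq\max(8ct,\ \delta(z)-t),\qquad0<t\leq r_0/4.
\end{equation}
In particular $\ell(z_t)\leq C\ell(z)$.

\begin{lem}\label{ray}
For $0<t\leq r_0/8$ we have $d(z,z_t)^2\leq C\ell(z)\log(2+t/\delta(z))$.
\end{lem}

\begin{proof}
Put $t_0=\delta(z)/8$. By Proposition \ref{Whitney} we may assume $t>t_0$. For $t_0\leq s\leq t$, let $M(s)$ be the oscillation of $\phi$ on $B(z_s,2cs)$. This ball lies in both $z_{s/2}+\Gamma$ and $z_{2s}-\Gamma$. So (\ref{monotone}) gives
\[
M(s)\leq\phi(z_{s/2})-\phi(z_{2s})+2\eta.
\]
On integrating against $ds/s$ the first two terms telescope:
\[
\int_{t_0}^tM(s)\frac{ds}s\leq\int_{t_0/2}^{2t_0}\phi(z_s)\frac{ds}s-\int_{t/2}^{2t}\phi(z_s)\frac{ds}s+2\eta\log\frac t{t_0}\leq C\ell(z).
\]
The last inequality uses Lemma \ref{crude} and (\ref{depth}).

Let $\rho^*(s)$ be the average of $\rho$ on $B(z_s,cs)$. This is the average of $\rho(z+s(\nu+x))$ over $x\in B(0,c)$. By (\ref{energy}), for almost every $s$,
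\[
\Big|\frac{d\rho^*}{ds}\Big|\leq2\,(|\nabla\rho|)_{B(z_s,cs)}\leq\frac{C\sqrt{M(s)}}s.
\]
Cauchy-Schwarz now gives $|\rho^*(t)-\rho^*(t_0)|^2\leq C\ell(z)\log(t/t_0)$.

Finally $cs\leq\delta(z_s)/8$ by (\ref{depth}). So Proposition \ref{Whitney} bounds each of $|\rho^*(t)-\rho(z_t)|$, $|\rho^*(t_0)-\rho(z_{t_0})|$ and $|\rho(z_{t_0})-\rho(z)|$ by $C\sqrt{\ell(z)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lipschitzthm}]
For $t=r_0/8$ the points $z_t$ stay in a compact subset of $\Omega$. Hence Lemma \ref{ray} implies
\begin{equation}\label{basepoint}
d(z_0,z)\leq C\ell(z)\qquad\text{for all }z\in\Omega.
\end{equation}
Choose $a>0$ so small that $a/c\leq r_0/8$ for each boundary ball, and that any two points with $\delta(z)\leq8a$ and $|z-w|\leq a$ lie in a common $B(p,r_0/2)$.

If $|z-w|>a$, then (\ref{twopoint}) follows from (\ref{basepoint}). If $|z-w|\leq a$ and $\delta(z)>8a$, it follows from Proposition \ref{Whitney}. In the remaining case, with $z\neq w$, put $t=|z-w|/c$. Then $|z_t-w_t|=ct\leq\delta(z_t)/8$. We bound $d(z_t,w_t)$ by Proposition \ref{Whitney}, and $d(z,z_t)$ and $d(w,w_t)$ by Lemma \ref{ray}.
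\end{proof}

\subsection{The lower bound for the K\"ahler-Einstein distance}\label{lowersection}

\begin{proof}[Proof of Corollary \ref{twosided}]
Only the lower bound remains. Harrington \cite{Ha} proved that a bounded pseudoconvex Lipschitz domain carries a negative plurisubharmonic function $h$ with $-h\leq C\delta^\gamma$, for some $\gamma>0$. The positive function $-h$ is superharmonic for $\omega$.

Put $R=d(z_0,\cdot)$. By Laplacian comparison, the Riemannian Laplacian of $R$ is at most a constant $A>0$ on $\{R>1\}$, in the weak sense. So $e^{-AR}$ is subharmonic there, and by completeness it tends to zero at $\partial\Omega$. The maximum principle gives $e^{-AR}\leq-Ch\leq C\delta^\gamma$ on $\{R\geq1\}$. Take logarithms.
\end{proof}

\section{The sharp constant}\label{sharpsection}

In this section $\Omega$ is B-regular with $C^1$ boundary. The cone in Proposition \ref{cone} is now nearly a half space. On a complex line in the normal direction, $\phi$ is therefore nearly a function of one real variable. This allows us to compute the area of a thin sector to leading order, and the classical length-area method then produces a short ray in it.

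\subsection{The area of a thin sector}

Fix $0<\epsilon<1$ and $p\in\partial\Omega$. Choose a smooth function $\chi(\theta)\geq0$ of integral one, supported where $|\theta|<\pi/4$ and $\sec^2\theta\leq1+\epsilon$. Let $\sigma,\eta\leq1/10$ be small and $L\geq1$ large; they will be chosen in terms of $\chi$ and $\epsilon$. Take the corresponding $\nu$ and $r_0$ from Proposition \ref{cone}.

For $z\in\Omega\cap B(p,r_0/2)$ put
\[
s_0=\log\delta(z),\qquad s_1=\log(r_0/20),\qquad U(s,\theta)=\phi(z+e^{s+i\theta}\nu).
\]
We write $\ell=\ell(z)$, so $s_1-s_0\leq\ell$, and we take $z$ so close to $p$ that $s_1-s_0>2L$. The pullback of the metric to the $(s,\theta)$ plane is
\begin{equation}\label{pullback}
\tfrac14(U_{ss}+U_{\theta\theta})(ds^2+d\theta^2).
\end{equation}

\begin{lem}\label{area}
If $\sigma$, $\eta$ and $L^{-1}$ are small enough, depending only on $n$, $\chi$ and $\epsilon$, then
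\[
\int\!\!\int_{s_0+L}^{s_1-L}\chi(\theta)(U_{ss}+U_{\theta\theta})\,ds\,d\theta\leq\phi(z)+C+C\epsilon\ell,
\]
where $C$ depends only on $n$.
\end{lem}

\begin{proof}
In this proof $C$ and the constants in $O(\cdot)$ depend only on $n$. For $s_0-1\leq s\leq s_1+1$ and $|\theta|\leq\pi/4$, the ball $B(e^{s+i\theta}\nu,e^s/4)$ lies in $\Gamma\cap B(0,r_0)$. Hence
\begin{equation}\label{sectordepth}
\delta(z+e^{s+i\theta}\nu)\geq e^s/4,
\end{equation}
and $|U|\leq C\ell$ by Lemma \ref{crude}. The function $f(s)=U(s,0)$ satisfies $-C\leq f\leq\phi(z)+\eta$, by Lemma \ref{crude} and (\ref{monotone}).

For $s_0\leq s\leq s_1$ the vectors $e^s(2\sigma\pm i\sin\theta)\nu$ lie in $\Gamma$ and have length less than $r_0$. So (\ref{monotone}) gives
\begin{equation}\label{sandwich}
f\big(s+\log(\cos\theta+2\sigma)\big)-\eta\leq U(s,\theta)\leq f\big(s+\log(\cos\theta-2\sigma)\big)+\eta.
\end{equation}

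Let $\psi(s)$ be a smooth function supported in $[s_0,s_1]$, which increases from $0$ to $1$ on $[s_0,s_0+L]$, equals $1$ in the middle, and decreases to $0$ on $[s_1-L,s_1]$. We can arrange $\int|\psi''|\leq C/L$. Since $U_{ss}+U_{\theta\theta}\geq0$, the integral in the lemma is at most
\begin{equation}\label{byparts}
\iint\chi\psi\,(U_{ss}+U_{\theta\theta})\leq\frac{C\ell}L+\int\chi''(\theta)\Big(\int\psi(s)U(s,\theta)\,ds\Big)d\theta.
\end{equation}

For $|a|\leq1$ define
\[
Q(a)=\int\psi(s)f(s+a)\,ds=\int\psi(s-a)f(s)\,ds.
\]
Then $|Q'|\leq C\ell$ and $|Q''|\leq C\ell/L$. The number $-Q'(0)=\int\psi'f$ is an average of $f$ over $[s_0,s_0+L]$ minus an average over $[s_1-L,s_1]$. Thus
\[
-Q'(0)\leq\phi(z)+C.
\]
Integrating (\ref{sandwich}) against $\psi$ and expanding $Q$ at zero, we find
\[
\int\psi(s)U(s,\theta)\,ds=Q(0)+Q'(0)\log\cos\theta+O\big((\sigma+\eta+L^{-1})\ell\big).
\]
Now $\int\chi''=0$, while $-\int\chi''\log\cos\theta=\int\chi\sec^2\theta$ lies in $[1,1+\epsilon]$. So the right side of (\ref{byparts}) is at most
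\[
\phi(z)+C+C\epsilon\ell+C\big(1+\norm{\chi''}_{L^1}\big)(\sigma+\eta+L^{-1})\ell.
\]
For small $\sigma$, $\eta$ and $L^{-1}$, the last term is at most $\epsilon\ell$.
\end{proof}

\subsection{The proof of Theorem \ref{sharpthm}}

Fix the parameters as in Lemma \ref{area}. By (\ref{pullback}) and Cauchy-Schwarz, there is an angle $\theta\in\supp\chi$ for which the segment from
\[
z'=z+\delta(z)e^{L+i\theta}\nu\qquad\text{to}\qquad z''=z+e^{s_1-L+i\theta}\nu
\]
has squared $\omega$-length at most $\frac14\ell\,(\phi(z)+C+C\epsilon\ell)$.

By (\ref{sectordepth}), the point $z''$ stays in a compact subset of $\Omega$ as $z\to p$, so $d(z_0,z'')$ is bounded. Also $|z-z'|=e^L\delta(z)$ and $\delta(z')\geq\delta(z)/4$. Theorem \ref{Lipschitzthm} therefore gives $d(z,z')\leq C_L\sqrt\ell$. Since $\phi(z)\leq C\ell$, we conclude that
\[
\limsup_{z\to p}\frac{d(z_0,z)^2-\frac14\phi(z)\ell(z)}{\ell(z)^2}\leq C(n)\epsilon.
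\]
As $\epsilon$ and $p$ are arbitrary and $\partial\Omega$ is compact, this proves (\ref{geometricmean}).

Now let the boundary be $C^{1,\alpha}$. For $z$ near the boundary, take unitary coordinates whose first axis is the complex normal line at a nearest boundary point. For a uniform $c>0$, the domain contains the polydisc centred at $z$ with radius $c\delta(z)$ in the first direction and radius $c\delta(z)^{1/(1+\alpha)}$ in the others. By (\ref{invariance}) and (\ref{inclusion}),
\[
\phi(z)\leq\Big(2+\frac{2(n-1)}{1+\alpha}\Big)|\log\delta(z)|+C.
\]
Inserting this in (\ref{geometricmean}) gives (\ref{sharpconstant}).

For the equality case take $\lambda=2/(1+\alpha)$ in Example \ref{egg}. The domain $E_\lambda=\{|\zeta|^2+|\xi|^{1+\alpha}<1\}$ has $C^{1,\alpha}$ boundary. It is strictly convex, hence B-regular. As $x\to1$ we have $\delta(x,0)/(1-x)\to1$, and (\ref{eggdistance}) gives
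\[
\frac{d(0,(x,0))}{|\log\delta(x,0)|}\longrightarrow\frac12\sqrt{2+\frac{2(n-1)}{1+\alpha}}.
\]
This completes the proof. \qed

\medskip

The inequality (\ref{geometricmean}) also shows that the rate of the ball can occur along a normal only at a strongly pseudoconvex point.

\begin{cor}
Let $\Omega$ be a bounded B-regular domain with $C^3$ boundary. If the Levi form is degenerate at $p\in\partial\Omega$, and $\nu$ is the inner normal at $p$, then both distances satisfy
\[
\limsup_{t\to0^+}\frac{d(z_0,p+t\nu)}{|\log t|}\leq\frac12\sqrt{n+\frac23}.
\]
\end{cor}

\begin{proof}
Take unitary coordinates $(\zeta,\xi)$ centred at $p$ which diagonalise the Levi form, with $\xi_1$ a null direction. After adding a holomorphic quadratic polynomial in $\xi$ to $\zeta$, the domain has the local defining function
\[
-\mathrm{Re}\,\zeta+\sum_{j=2}^{n-1}a_j|\xi_j|^2+O(|\xi|^3+|\zeta||\xi|+|\zeta|^2).
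\]
The point $p+t\nu$ has coordinates $(t,0)$, and $\delta(p+t\nu)=t$ for small $t$. For small $c>0$ the domain contains the polydisc
\[
|\zeta-t|<t/4,\qquad|\xi_1|<ct^{1/3},\qquad|\xi_j|<ct^{1/2}\quad(j\geq2).
\]
Hence $\phi(p+t\nu)\leq(n+\frac23)|\log t|+C$, and (\ref{geometricmean}) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} Z. B\l ocki, The Bergman metric and the pluricomplex Green function, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{BP} Z. B\l ocki, P. Pflug, Hyperconvexity and Bergman completeness, Nagoya Math. J. 151 (1998).

\bibitem{BG} H. Brezis, T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. 4 (1980).

\bibitem{Ca84} D. Catlin, Global regularity of the $\bar\partial$-Neumann problem, Proc. Sympos. Pure Math. 41 (1984).

\bibitem{Ca89} D. Catlin, Estimates of invariant metrics on pseudoconvex domains of dimension two, Math. Z. 200 (1989).

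\bibitem{CY} S.-Y. Cheng, S.-T. Yau, On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation, Comm. Pure Appl. Math. 33 (1980).

\bibitem{Di} K. Diederich, Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng pseudo-konvexen Gebieten, Math. Ann. 187 (1970).

\bibitem{DF} K. Diederich, J. E. Forn\ae ss, Comparison of the Bergman and the Kobayashi metric, Math. Ann. 254 (1980).

\bibitem{DFH} K. Diederich, J. E. Forn\ae ss, G. Herbort, Boundary behavior of the Bergman metric, Proc. Sympos. Pure Math. 41 (1984).

\bibitem{DO} K. Diederich, T. Ohsawa, An estimate for the Bergman distance on pseudoconvex domains, Ann. of Math. 141 (1995).

\bibitem{Fr} S. Frankel, Applications of affine geometry to geometric function theory in several complex variables I, Proc. Sympos. Pure Math. 52, Part 2 (1991).

\bibitem{Gr} I. Graham, Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary, Trans. Amer. Math. Soc. 207 (1975).

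\bibitem{GGZ} V. Guedj, H. Guenancia, A. Zeriahi, Diameter of K\"ahler currents, J. Reine Angew. Math. 820 (2025).

\bibitem{GSS} B. Guo, J. Song, J. Sturm, Geometric H\"older estimates for complex Monge-Amp\`ere equations, arXiv:2609.28982.

\bibitem{Ha} P. Harrington, The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries, Math. Res. Lett. 15 (2008).

\bibitem{He} G. Herbort, The Bergman metric on hyperconvex domains, Math. Z. 232 (1999).

\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965).

\bibitem{Li} Y. Li, On collapsing Calabi-Yau fibrations, J. Differential Geom. 117 (2021).

\bibitem{MY} N. Mok, S.-T. Yau, Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions, Proc. Sympos. Pure Math. 39, Part 1 (1983).

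\bibitem{SY} R. Schoen, S.-T. Yau, Lectures on Differential Geometry, International Press, 1994.

\bibitem{Si} N. Sibony, Une classe de domaines pseudoconvexes, Duke Math. J. 55 (1987).

\bibitem{WY} D. Wu, S.-T. Yau, Invariant metrics on negatively pinched complete K\"ahler manifolds, J. Amer. Math. Soc. 33 (2020).

\bibitem{Ya} S.-T. Yau, A general Schwarz lemma for K\"ahler manifolds, Amer. J. Math. 100 (1978).

\bibitem{Ye} S.-K. Yeung, Geometry of domains with the uniform squeezing property, Adv. Math. 221 (2009).

\end{thebibliography}

\end{document}
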